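\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\jac}{jacdet}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Volume preserving and symplectic approximation]{Higher order algebraic approximation of analytic sets by volume preserving and symplectic homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

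\begin{abstract}
Bilski, Kurdyka, Parusi\'nski and Rond showed that an analytic germ can be mapped onto an algebraic one by a homeomorphism that agrees with the identity up to a given order $m$. We prove that the homeomorphism can be made volume preserving while remaining subanalytic and arc-analytic, and that the algebraic set can be defined in degree $O(m)$, which is the optimal rate. A complex germ can also be mapped onto the same algebraic set by a bi-Lipschitz symplectic homeomorphism. For real germs, a homeomorphism that is both bi-Lipschitz and volume preserving need not exist.
\end{abstract}

\maketitle

\section{Introduction}
A classical problem asks how much of the geometry of an analytic singularity can be reproduced by an algebraic one. An example of Whitney \cite{Wh} shows that one cannot ask for a diffeomorphism, whereas Mostowski \cite{Mo1} proved that a homeomorphism always exists (see also \cite{BPR}). Bilski, Kurdyka, Parusi\'nski and Rond made this homeomorphism tangent to the identity to any order.

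\begin{thm}[{\cite[Theorem 1.2]{BKPR}}]\label{Old}
Let $X$ be an analytic germ at $0\in\K^n$, where $\K=\R$ or $\C$. One can find $C,c>0$, a neighborhood $U$ of $0$ and a nowhere dense analytic set $S\subset U$ with the following property. For each $m\ge1$ there exist an algebraic set $V_m\subset\K^n$ and a subanalytic arc-analytic homeomorphism $\phi_m:U\to\phi_m(U)\subset\K^n$, real analytic off $S$, such that
\begin{enumerate}
\item[(a)] $\phi_m(X\cap U)=V_m\cap\phi_m(U)$,
\item[(b)] $\|\phi_m(x)-x\|\le C^m\|x\|^m$ on $U$,
\item[(c)] $c\le|\jac\phi_m|\le C$ on $U\setminus S$.
\end{enumerate}
\end{thm}

Here $\jac$ is the real jacobian determinant, and ``analytic'' without a qualifier refers to the field $\K$.

Two kinds of refinement have been considered. The first concerns algebraic invariants: Adamus and Patel \cite{AP} found homeomorphic Nash germs with the same Hilbert--Samuel function. The second concerns the metric: Valette \cite{Va} showed that subanalytic and semialgebraic sets have the same metric types, and the bi-Lipschitz form of Mostowski's theorem is raised as a question in \cite{Pa2}.

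This paper deals with two other quantities, the distortion of volume and the degree of $V_m$. Theorem \ref{Old} only bounds the first and says nothing about the second.

\begin{thm}\label{Main}
In Theorem \ref{Old} one can require in addition that
\begin{enumerate}
\item[(c$'$)] $\jac\phi_m=1$ on $U\setminus S$,
\item[(d)] $V_m$ is defined by polynomials of degree at most $Cm$.
\end{enumerate}
\end{thm}

For complex germs one can preserve the standard symplectic form $\omega=\frac i2\sum dx_k\wedge d\bar x_k$, and control the metric at the same time.

\begin{thm}\label{Sympl}
Let $\K=\C$. Then $C$, $U$ and the sets $V_m$ of Theorem \ref{Main} can be chosen so that there are also bi-Lipschitz homeomorphisms $\psi_m:U\to\psi_m(U)\subset\C^n$ such that
\begin{enumerate}
\item[(a)] $\psi_m(X\cap U)=V_m\cap\psi_m(U)$,
\item[(b)] $\psi_m(0)=0$, and $\psi_m-\mathrm{id}$ is $C^mr^m$-Lipschitz on $U\cap\{\|x\|<r\}$ for every $r$,
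\item[(c)] outside $\Sing X\cup\{0\}$ the map $\psi_m$ is $C^\infty$ and $\psi_m^*\omega=\omega$.
\end{enumerate}
Each $\psi_m$ is the time one map of a time-dependent Hamiltonian with Lipschitz gradient.
\end{thm}

Thus $\psi_m$ preserves the Lebesgue measure and, by Wirtinger's formula, the Riemannian volume of the regular part of $X$. Whitney's example shows that $\psi_m$ cannot in general be $C^1$ on all of $U$.

We write $X=g^{-1}(Z)$ for one algebraic set $Z$ and an analytic map $g$, and obtain $V_m$ by truncating $g$. The homeomorphisms are built in two ways. In Section \ref{VolSect} we start from the trivialization of \cite{PP} and correct its jacobian by Moser's method \cite{Mos} on a blowing-up. In Section \ref{SymplSect} we prove a Lipschitz version of P\l oski's theorem \cite{Pl}, and show that every Lipschitz vector field is a gradient modulo fields tangent to $Z$. Multiplication by $i$ turns gradients into Hamiltonian fields and preserves tangency. Both theorems are deduced in Section \ref{ProofSect}.

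Section \ref{ExSect} shows that (d) is optimal and that Theorem \ref{Sympl} has no real counterpart. Let $d_X(m)$ be the least $d$ such that some homeomorphism germ $x\mapsto x+O(\|x\|^m)$ maps $X$ onto the germ of a set defined by polynomials of degree at most $d$.

\begin{prop}\label{Sharp}\hfill
\begin{enumerate}
\item For $X=\{y=xe^t\}\subset\C^3$ we have $d_X(m)\ge m/2$ for all $m\ge2$.
\item For each sequence of positive numbers $\e_m\to0$ there is a smooth curve $X\subset\K^2$ for which $d_X(m)$ is not $O(\e_mm)$.
\item No germ of a volume preserving bi-Lipschitz homeomorphism of $\R^3$ maps
$$X=\{y(y-x^2)(y-(2+t)x^2)(y-(3+e^t)x^2)=0\}$$
onto a semialgebraic germ.
\end{enumerate}
\end{prop}

We do not know whether one can take $\phi_m=\psi_m$ when $\K=\C$.

\begin{convention*}
Constants and radii never depend on $m$, but their values may vary. The ball of radius $r$ about the origin is $B_r$, and $[u]_r$ is the Lipschitz constant of $u$ on $B_r$. A star on a linear map denotes the real adjoint. We assume $X\ne\K^n$.
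\end{convention*}

\section{Preliminaries}

\subsection{Nash germs and approximating sequences}
A \emph{Nash germ} is the zero set of finitely many algebraic power series.

\begin{thm}[{\cite{BK}; see also \cite[Proposition 4.1]{BKPR}}]\label{BKthm}
Every Nash germ in $(\K^N,0)$ is mapped onto an algebraic germ by a Nash automorphism of $(\K^N,0)$.
\end{thm}

Let $\gamma:(\K^n,0)\to(\K^N,0)$ be analytic. A sequence of analytic maps $\gamma_m$, $m\ge1$, \emph{approximates} $\gamma$ if $\gamma_m(0)=0$ and
$$\|D\gamma_m(x)-D\gamma(x)\|\le C^m\|x\|^{2m}$$
on a fixed ball. By Cauchy's inequalities, the Taylor polynomials of degree $2m$ approximate $\gamma$. If $A$ is an analytic germ with $A(0)=0$, then $A\circ\gamma_m$ approximates $A\circ\gamma$.

\subsection{Equisingular Nash families}
A map is \emph{arc-analytic} if it is real analytic along each real analytic arc. For a homeomorphism we require this of the inverse as well. Semialgebraic arc-analytic functions are continuous \cite{Ku}.

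\begin{prop}[\cite{BPR}, \cite{BKPR}, \cite{PP}]\label{Family}
There exist Nash germs $Z\subset\Sigma$ in $(\K^n\times\K^l,0)$, an analytic germ $\gamma(x)=(x,z(x))$ with $\gamma(0)=0$ and $X=\gamma^{-1}(Z)$, and a semialgebraic homeomorphism $\Phi(x,z)=(\Psi(x,z),z)$ from a product of balls $\Omega\times B$ onto a neighborhood of $0$, such that:
\begin{enumerate}
\item $\Psi(x,0)=x$ and $\Psi(0,z)=0$;
\item $\Phi^{-1}(Z)=Z_0\times B$ and $\Phi^{-1}(\Sigma)=\Sigma_0\times B$, with $\Sigma_0$ nowhere dense;
\item $\Psi(x(s),z)$ is real analytic in $(s,z)$ for each real analytic arc $x(s)$, and $\Phi^{-1}$ is arc-analytic;
\item off $\Sigma_0\times B$, the map $\Phi$ is real analytic and $c\le|\jac\Phi|\le C$.
\end{enumerate}
\end{prop}

Indeed, the algebraic series $a_i(x^i,z)$ of \cite[Section 3]{BKPR} are the coefficients of a Zariski equisingular system of Nash pseudopolynomials $F_1,\dots,F_n$ with parameter $z$. The germ $Z$ is defined by factors of $F_n$, we take $\Sigma=\{F_1\cdots F_n=0\}$, and $\Phi$ is the trivialization of \cite[Theorems 3.3 and 4.3]{PP}.

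\subsection{Lipschitz vector fields}
Let $Z$ be closed in an open subset of $\C^N$. Let $\LL(Z)$ be the set of Lipschitz vector fields $\xi$ such that the local flows of $\xi$ and of $i\xi$ preserve $Z$.

\begin{lem}\label{Invariance}
Let $p(t)$ be a $C^1$ curve with $\dot p(t)=\sum_{j=1}^kc_j(t)\,\xi_{j,t}(p(t))$, where the $c_j(t)\in\C$ are bounded and the $\xi_{j,t}\in\LL(Z)$ are uniformly Lipschitz. Then the curve lies in $Z$ or misses $Z$.
\end{lem}

\begin{proof}
Fix $t$. Compose the flows of $\xi_{j,t}$ and $i\xi_{j,t}$ for the times $s\operatorname{Re}c_j(t)$ and $s\operatorname{Im}c_j(t)$. The result is an $e^{C|s|}$-bi-Lipschitz map that preserves $Z$ and sends $p(t)$ to $p(t+s)+o(s)$. Hence $f(t)=\dist(p(t),Z)$ satisfies $|f'|\le Cf$ almost everywhere near its zeros, and Gronwall's lemma applies.
\end{proof}

In particular, $\LL(Z)$ is a module over the complex valued Lipschitz functions.

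\subsection{Lipschitz stratifications}\label{LipStrat}
Let $Z\subset R$ be complex Nash germs in $(\C^N,0)$, represented in a closed ball. Partition $R$ into complex Nash manifolds compatibly with $Z$. This partition is refined by a real semialgebraic Lipschitz stratification, with closed skeleta $R^0\subset R^1\subset\cdots$ and $0\in R^0$ (\cite{Mo2}, \cite{Pa1}, \cite{NV}). We work in a smaller ball, where $R^0=\{0\}$.

The set $S^j=R^j\setminus R^{j-1}$ is empty or a manifold of real dimension $j$. Let $P_p$ be the orthogonal projection onto its tangent space at $p$, and let $d_j=\dist(\cdot,R^{j-1})$. Call a map $F$ \emph{$j$-tame} if it is bounded and
$$\|F(p)-F(q)\|\le C\|p-q\|/d_j(p).$$
We use two properties of Lipschitz stratifications \cite[Section 1]{Pa1}:
\begin{enumerate}
\item[(L1)] $P$ is $j$-tame on $S^j$;
\item[(L2)] a Lipschitz field on $R^j$ tangent to the strata extends to a Lipschitz field on the ambient ball tangent to all strata of $R$.
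\end{enumerate}

Let $\lambda$ be Lipschitz and vanish on $R^{j-1}$. Then $\lambda/d_j$ is $j$-tame, and $F\lambda$, extended by $0$, is Lipschitz for every $j$-tame $F$. Extend the columns of $d_jP$ by (L2) and divide by $d_j$. This gives a $j$-tame matrix $\Theta_j$, defined off $R^{j-1}$ and equal to $P$ on $S^j$, whose columns are tangent to all strata. A Lipschitz field tangent to the complex manifolds of the partition preserves each of them. Therefore
\begin{equation}\label{Theta}
\Theta_j\lambda\in\LL(Z)\cap\LL(R)\quad\text{for every Lipschitz field $\lambda$ vanishing on $R^{j-1}$.}
\end{equation}

\begin{lem}\label{Pieces}
The set $S^j$ is a finite union of sets $\Gamma$ such that $R^{j-1}\cup\Gamma$ is closed and
$$\|(I-P_p)(q-p)\|\le C\|p-q\|^2/d_j(p)\qquad(p,q\in\Gamma).$$
\end{lem}

\begin{proof}
Fix a small $\e>0$. For $p\in S^j$ put $r=\e d_j(p)$. By (L1), the tangent spaces of $S^j$ in $B(p,10r)$ are close to $T_pS^j$. So each point of $S^j\cap\bar B(p,r)$ lies on a graph of small slope, contained in $S^j$, over the disc of radius $2r$ in $T_pS^j$. Distinct graphs are disjoint. Each gives an isolated point of $S^j\cap(p+T_pS^{j\,\perp})$, so their number is uniformly bounded, since $S^j$ is semialgebraic. By (L1), the required inequality holds on each graph.

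Cover $S^j$ by such balls $\bar B(p,r)$, with the balls $B(p,r/5)$ disjoint. Since $d_j$ is $1$-Lipschitz, the cover is locally finite off $R^{j-1}$ and splits into finitely many families in which the doubled balls are disjoint. Form each $\Gamma$ by taking, in every ball of one family, the part of one graph lying in that ball. If $p,q$ lie in different balls of the family, then $\|p-q\|\ge c\,d_j(p)$ and the inequality is trivial.
\end{proof}

\section{Volume preserving approximation}\label{VolSect}
We keep the notation of Proposition \ref{Family}, regard all vector spaces as real, and put $\nu=\dim_\R\K^n$.

A \emph{modification} is a finite composition $\mu:W\to\Omega$ of blowings-up with smooth real analytic centers lying over $\Sigma_0$. It is proper and onto, and germs of analytic arcs lift to $W$. So if $h\circ\mu$ is real analytic, then $h$ is continuous, subanalytic and arc-analytic. We often use that a locally bounded quotient of a real analytic function by a normal crossing function is real analytic.

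\subsection{Resolution of the trivialization}

\begin{lem}\label{Resolve}
After shrinking $\Omega$ and $B$, there is a modification $\mu$ such that $\Psi(\mu(w),z)$ is real analytic on $W\times B$.
\end{lem}

\begin{proof}
We treat the components $f$ of $\Psi$ one at a time. Write $f=\sum c_\alpha(x)z^\alpha$. The $c_\alpha$ are semialgebraic, arc-analytic, and real analytic off $\Sigma_0$. Choose a nonzero polynomial $Q(x,z,y)$ of least degree in $y$ with $Q(x,z,f)=0$. Then $Q_y(x,z,f)\ne0$. Let $\Delta(x)z^{\alpha_0}$ be its lowest term for the graded lexicographic order. The function $\Delta$ is a polynomial in $x$ and the $c_\beta$ with $\beta\le\alpha_0$.

For $\alpha>\alpha_0$, Taylor's formula shows that the coefficient of $z^{\alpha+\alpha_0}$ in $Q(x,z,\sum_{\beta<\alpha}c_\beta z^\beta)$ is $-\Delta c_\alpha$. By induction, as in Eisenstein's theorem, every $c_\alpha$ is a polynomial in $x$, $1/\Delta$ and the $c_\beta$ with $\beta\le\alpha_0$.

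A semialgebraic arc-analytic function becomes real analytic after blowings-up with smooth centers \cite{BM}, and the centers can be taken in its non-analyticity locus \cite{KP}. So some modification makes these finitely many $c_\beta$ real analytic. All the $c_\alpha\circ\mu$ then extend meromorphically to one complex neighborhood of $\mu^{-1}(0)$. Their polar sets are unions of irreducible components of $\{\Delta\circ\mu=0\}$, and their real points lie over $\Sigma_0$. By \cite{Hi}, further blowings-up over $\Sigma_0$ turn the union of these polar sets into a normal crossing divisor. Each $c_\alpha\circ\mu$ is locally bounded, so it is now real analytic.

At a point $(w,0)$, the formal series $\sum(c_\alpha\circ\mu)z^\alpha$ is a root of $Q(\mu,z,y)$. It is thus algebraic over the ring of convergent series, and so it converges. By the identity theorem, its sum is $f(\mu,z)$ near $(w,0)$. Compactness of $\mu^{-1}(0)$ ends the proof.
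\end{proof}

\subsection{The divergence equation}
By \cite{Hi} we may also assume that $\mu^{-1}(\Sigma_0)$ is locally $\{t_1\cdots t_p=0\}$, in coordinates $t$ in which $\rho=\|\mu\|^2$ and $\jac\mu$ are monomials times units.

Now blow up the deepest strata of this divisor, then the strict transforms of the next strata, and so on. We keep the name $\mu:W\to\Omega$ and put $D=\mu^{-1}(\Sigma_0)$. The manifold $W$ is covered by charts which, up to a permutation of $t_1,\dots,t_p$, read
$$t_j=s_js_{j+1}\cdots s_p\quad(j\le p),\qquad t_j=s_j\quad(j>p).$$
In such a chart, $t_1$ is a reduced equation of $D$.

Let $\mathcal V$ be the pull-back of the previous tangent sheaf, multiplied by the ideal of $D$. It is locally free with basis $t_1\partial/\partial t_j$, $1\le j\le\nu$. These are real analytic fields on $W$, they are tangent to $D$, and $d\mu$ annihilates them at the points of $D$.

Let $w\in D$, and let $a$ be the least index with $s_a(w)=0$. The functions $t_j/t_1$, $j\le a$, are units at $w$. Hence
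\begin{equation}\label{Euler}
E=s_a\frac{\partial}{\partial s_a}=\sum_{j\le a}t_j\frac{\partial}{\partial t_j}\quad\text{is a section of $\mathcal V$ near $w$.}
\end{equation}
Put $W_r=\mu^{-1}(B_r)$ and $\sigma_m=\rho^m\mu^*dx$, where $dx$ is the volume form. Fix a metric on $\mathcal V$.

\begin{lem}\label{Div}
There are $r,C>0$ such that, for every $m\ge1$ and every bounded real analytic $f$ on $W_{3r}$, some real analytic section $\xi$ of $\mathcal V$ over $W_r$ satisfies
$$d(\iota_\xi\sigma_m)=f\sigma_m,\qquad|\xi|\le C^m\sup|f|.$$
\end{lem}

\begin{proof}
Take $r$ so small that no component of $B_{3r}\setminus\Sigma_0$ is contained in $\bar B_{2r}$. This is possible by the local conic structure of $\Sigma_0$. Put $K=\mu^{-1}(\bar B_{2r})$.

\emph{A smooth solution.} Call $w\in W_{3r}$ \emph{good} if it has a neighborhood such that, for all smooth $f$ supported there, the equation has a smooth solution on $K$ with a bound of the stated form. By a partition of unity, it suffices to show that every point is good.

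If $w\notin D$, join $w$ to a point outside $K$ by an embedded arc in $W_{3r}\setminus D$. Take coordinates $s$ on a tube around it, with the arc along the $s_1$-axis, and write $\sigma_m=\kappa\,ds$. Then $C^{-m}\le|\kappa|\le C^m$. The field $\kappa^{-1}\big(\int^{s_1}\kappa f\,ds_1\big)\partial/\partial s_1$, cut off outside $K$, is a solution.

For $w\in D$ we use induction on the number of branches of $D$ at $w$. On a small coordinate box around $w$, write $\sigma_m=\kappa\,ds$ and put
$$g=\int_0^1\frac{\kappa(\lambda s_a)}{\kappa(s_a)}\,f(\lambda s_a)\,d\lambda,$$
the other coordinates being fixed. Since $\rho$ and $\jac\mu$ are monomials times units, $g$ is smooth and $|g|\le C^m\sup|f|$. Suppose $f$ is supported in the box of half the size, and let $\chi(s_a)$ be a cut-off function equal to $1$ there. Then
$$d(\iota_{\chi gE}\,\sigma_m)=(f+s_a\chi'g)\,\sigma_m.$$
The error $s_a\chi'g$ is supported in a fixed compact set whose points lie on fewer branches. These points are good, so $w$ is good.

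\emph{An analytic solution.} Let $\mathcal C^{\nu-k}$ be the sheaf of forms generated by the contractions of $\sigma_m$ with $k$ sections of $\mathcal V$. Write $\sigma_m$ as a unit times $t^b\,dt$. Then $\mathcal C^{\nu-k}$ has the local basis $t_1^kt^b\,dt_I$, $|I|=\nu-k$. Since $t_1\partial/\partial t_j$ preserves the ideal $(t_1^kt^b)$, the $\mathcal C^j$ form a complex under $d$. Let $\mathcal C^\bullet_\infty$ be the same complex with smooth coefficients.

Off $D$ these are the de Rham complexes. At $w\in D$, both are preserved by $\iota_E$, by \eqref{Euler}. Each basis element $\beta$ satisfies $L_E\beta=e\beta$ for an integer $e\ge1$. So $L_E=d\iota_E+\iota_Ed$ is invertible on the stalks, with inverse
$$h\beta\mapsto\Big(\int_0^1h(\lambda s_a)\lambda^{e-1}d\lambda\Big)\beta.$$
Hence both complexes are exact at $w$, and $\mathcal C^\bullet\subset\mathcal C^\bullet_\infty$ is a quasi-isomorphism. The sheaves $\mathcal C^j_\infty$ are fine, and the $\mathcal C^j$ are acyclic by Cartan's Theorem B \cite{Ca}. So the inclusion induces an isomorphism on the cohomology of sections over $W_{2r}$.

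It follows that the smooth primitive of $f\sigma_m$ found above can be written as $\beta+d\alpha$, with $\beta$ a section of $\mathcal C^{\nu-1}$ and $\alpha$ a section of $\mathcal C_\infty^{\nu-2}$. Replace $\alpha$ by a real analytic section that is $C^1$-close to it on $\overline{W_r}$. This gives the required $\xi$.
\end{proof}

\subsection{Construction of the homeomorphisms}

\begin{prop}\label{VolProp}
Let $\gamma_m$ approximate $\gamma$. Then there are $U$ and subanalytic arc-analytic homeomorphisms $\phi_m$, real analytic off the nowhere dense set $S=\gamma^{-1}(\Sigma)$, that satisfy {\rm(a), (b)} of Theorem \ref{Old} and {\rm(c$'$)} with $\gamma_m^{-1}(Z)$ in place of $V_m$.
\end{prop}

\begin{proof}
Write $\gamma_m=(b_m,a_m)$, and allow $m=\infty$ with $\gamma_\infty=\gamma$. Define $y=h_m(x)$ by
$$b_m(y)=\Psi(x,a_m(y)).$$
By Lemma \ref{Resolve}, the derivative $\Psi_z$ is continuous, and it vanishes at $x=0$. So on fixed small balls $y\mapsto y-b_m(y)+\Psi(x,a_m(y))$ is a $\frac12$-contraction taking $0$ to $x$. Thus $h_m$ is well defined, $\frac23\|x\|\le\|h_m(x)\|\le2\|x\|$, and
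$$\|h_m(x)-h_\infty(x)\|\le C^m\|x\|^{2m+1}.$$
By the implicit function theorem, $h_m\circ\mu$ is real analytic. The inverse of $h_m$ is the first component of $\Phi^{-1}\circ\gamma_m$, which is arc-analytic. So $h_m$ is a subanalytic arc-analytic homeomorphism taking $Z_0$ to $\gamma_m^{-1}(Z)$ and $\Sigma_0$ to $\gamma_m^{-1}(\Sigma)$.

The function $J=\det\Psi_x$, pulled back to $W\times B$, is a quotient of a real analytic function by $\jac\mu$. By Proposition \ref{Family}(4) it is a real analytic unit, and it is positive because $J(x,0)=1$. We have
$$u_m:=\jac h_m=\frac{J(x,a_m(y))}{\det\big(Db_m(y)-\Psi_z(x,a_m(y))Da_m(y)\big)},\qquad y=h_m(x).$$
So the $u_m$ are real analytic on $W$ and $c\le u_m\le C$. Since $J$ and $\Psi_z$ are uniformly Lipschitz in $z$, we get $|u_m-u_\infty|\le C^m\rho^m$. Hence $u_m-u_\infty=\rho^mf$ with $f$ real analytic and $|f|\le C^m$.

Take $\xi$ from Lemma \ref{Div}, and for $0\le t\le1$ put
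$$v_t=u_\infty+t(u_m-u_\infty),\qquad\eta_t=-\rho^m\xi/v_t.$$
Since $|\eta_t|\le C^m\rho^m$, the flow $\tilde\tau_t$ of $\eta_t$ is defined up to time $1$ over a fixed ball, and it moves points by at most $C^m\rho^m$. By Cartan's formula, $\tilde\tau_t^*(v_t\,\mu^*dx)$ does not depend on $t$.

The flow preserves $D$, and $\mu\circ\tilde\tau_t=\mu$ on $D$. So $\tilde\tau_1$ and its inverse descend to mutually inverse maps $\tau$ and $\tau^{-1}$, equal to the identity on $\Sigma_0$. Both become real analytic after composition with $\mu$. Off $\Sigma_0$ we have $\tau^*(u_m\,dx)=u_\infty\,dx$.

Put $\phi_m=h_m\circ\tau\circ h_\infty^{-1}$. It satisfies (c$'$) by the last identity, and (a) because $Z_0\subset\Sigma_0$. Finally, $h_\infty\circ\mu$ is Lipschitz near $\mu^{-1}(0)$, so
$$\|h_m(\tau x)-h_\infty(x)\|\le\|h_m(\tau x)-h_\infty(\tau x)\|+\|h_\infty(\tau x)-h_\infty(x)\|\le C^m\|x\|^{2m}.$$
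This gives (b).
\end{proof}

\section{Symplectic approximation}\label{SymplSect}
In this section $\K=\C$, and vector fields are germs at the origin.

\subsection{A Lipschitz version of P\l oski's theorem}

\begin{lem}\label{Lift}
Let $Z\subset R$ be Nash germs in $(\C^N,0)$, and let $\pi:\C^N\to\C^e$, $e\ge1$, be a coordinate projection. There are a nonzero polynomial $\delta$ on $\C^e$ and fields $\eta_1,\dots,\eta_e\in\LL(Z)\cap\LL(R)$ with $\pi\eta_k=(\delta\circ\pi)\mathbf e_k$ on $R$, where $(\mathbf e_k)$ is the standard basis.
\end{lem}

\begin{proof}
We use the notation of Subsection \ref{LipStrat}. For $p\in R$, the real operator $\Lambda_p=\pi(P_p-iP_pi)\pi^*$ is positive semidefinite. It is singular exactly when the image under $\pi$ of the tangent space of the stratum does not span $\C^e$ over $\C$.

Split the set of such $p$ into finitely many Nash cells, each inside a stratum. On a cell, the components of $\pi$ are algebraic functions with $\C$-linearly dependent differentials, so they are algebraically dependent over $\C$. Hence a nonzero polynomial $\delta$ in these components vanishes on all the cells. In particular $\delta(0)=0$.

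The columns of $\Theta_j$ are continuous along $S^j$ and tangent to the neighboring strata. So $\det\Lambda_p$ is locally bounded away from $0$ on $\{\delta\ne0\}$. By the \L ojasiewicz inequality, $\det\Lambda_p\ge|\delta|^b$ near $0$ for some integer $b\ge1$.

Fix $k$. We find, by induction on $j$, an integer $s$ and $\eta\in\LL(Z)\cap\LL(R)$ such that $\varrho=\delta^s\mathbf e_k-\pi\eta$ vanishes on $R^j$. For $j=0$ take $s=1$ and $\eta=0$. Suppose $\varrho$ vanishes on $R^{j-1}$, and put
$$Q=\Theta_j-i\Theta_ji,\qquad\Lambda=\pi Q\pi^*,\qquad\lambda=\frac{\adj(\Lambda)(\delta^{2b+1}\varrho)}{\max(\det\Lambda,|\delta|^b)}.$$
The function $(\delta,D)\mapsto\delta^{2b+1}/\max(D,|\delta|^b)$ is Lipschitz on bounded sets. So $\lambda$ is a $j$-tame matrix times $\varrho$, and is Lipschitz. By \eqref{Theta}, the field $\delta^{2b+1}\eta+Q\pi^*\lambda$ lies in $\LL(Z)\cap\LL(R)$. Its projection is $\delta^{s+2b+1}\mathbf e_k$ on $R^j$. At the end we replace $\delta$ by a power.
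\end{proof}

The next proof follows the induction of Artin \cite{Ar} and P\l oski \cite{Pl}, with Lemma \ref{Lift} inserted at each step. Generic equisingularity was combined with Artin approximation, for one-dimensional singular loci, by Fern\'andez de Bobadilla \cite{FB}.

\begin{prop}\label{Ploski}
Let $Z\subset(\C^q\times\C^h,0)$ be a Nash germ, let $a:(\C^k,0)\to(\C^q,0)$ be analytic, and let $Y$ be the smallest Nash germ containing the image of $a$. Then $a(x)=A(x,z(x))$, with $A:(\C^k\times\C^l,0)\to(Y,0)$ Nash and $z:(\C^k,0)\to(\C^l,0)$ analytic, such that the germ
$$A^*Z=\{(x,z,y):(A(x,z),y)\in Z\}$$
carries fields $\xi_1,\dots,\xi_l\in\LL(A^*Z)$ with $\xi_j(0)=\partial/\partial z_j$.
\end{prop}

\begin{proof}
We use induction on $k$. If $a=0$, and in particular if $k=0$, take $l=0$. Otherwise $Y$ has dimension $e\ge1$, and its ideal $\mathfrak p$ is prime. We may assume $Z\subset Y\times\C^h$.

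By the jacobian criterion, we can split the coordinates of $\C^q$ as $(u',u'')\in\C^e\times\C^{q-e}$ and choose $f=(f_1,\dots,f_{q-e})$ in $\mathfrak p$ with $J=\det f_{u''}\notin\mathfrak p$. There is $\delta_1\notin\mathfrak p$ with $\delta_1\mathfrak p\subset(f)$. Apply Lemma \ref{Lift} to $R=Y\times\C^h$ and $\pi=u'$, and multiply $\delta$ and the $\eta_j$ by $J\delta_1$. Then $\delta\notin\mathfrak p$ and $\delta(0)=0$. On $\{\delta\ne0\}$, the set $Y$ equals $\{f=0\}$ and has $u'$ as local coordinates.

\emph{Division.} After a linear change of $x=(x',x_k)$, the series $\delta(a(x))$ is a unit times a Weierstrass polynomial $p$ in $x_k$. Divide:
$$a=r+p^3w,\qquad w=(w',w''),$$
where $r$ is polynomial in $x_k$. Let $b(x')$ list the coefficients of $p$ and $r$, minus their values at $0$. Then $p=\bp(b(x'),x_k)$ and $r=\br(b(x'),x_k)$ for polynomials $\bp,\br$ vanishing at $0$. Let $Y'$ be the smallest Nash germ containing the image of $b$.

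The series $f(r)$ is divisible by $p^3$, and $\delta(r)$ is $p$ times a unit. Weierstrass division preserves algebraic series and is unique. Hence on $Y'\times\C$ we have
$$f(\br)=\bp^3F,\qquad\delta(\br)=\bp\,\epsilon,$$
with $F$ and $\epsilon$ Nash and $\epsilon(0)\ne0$. The Nash matrix $M=\epsilon^{-1}(\delta/J)(\br)\adj f_{u''}(\br)$ satisfies $Mf_{u''}(\br)=\bp I$ there.

\emph{Solving $f=0$.} With new variables $\zeta\in\C^e$ and $v\in\C^{q-e}$, put
$$T=\br+\big(\bp^3(w'(0)+\zeta),\ \bp^2v\big).$$
By Taylor's formula, $Mf(T)=\bp^3E$ for $b\in Y'$, where
$$E=v+MF+Mf_{u'}(\br)(w'(0)+\zeta)+\bp\,Q$$
and $Q$ is Nash. The substitution $b=b(x')$, $\zeta=w'(x)-w'(0)$, $v=pw''$ gives $T=a$, hence $E=0$. So $E(0)=0$, and clearly $E_v(0)=I$.

Let $v(b,x_k,\zeta)$ be the Nash solution of $E=0$, and insert it in $T$. By uniqueness, $a(x)=T(b(x'),x_k,w'(x)-w'(0))$. For $b\in Y'$, the function $\delta(T)$ is $\bp$ times a unit, and $f(T)=0$ where $\bp\ne0$. By density, $T$ maps $Y'\times\C^{1+e}$ into $Y$.

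\emph{Induction.} Apply the inductive hypothesis to the map $b$ and the germ
$$\{(b,x_k,\zeta,y):(T(b,x_k,\zeta),y)\in Z\},$$
with $(x_k,\zeta,y)$ in the role of $y$. We get $b(x')=A'(x',z'(x'))$, with $A'$ taking values in $Y'$. Put $z=(z',\zeta)$ and $A=T(A'(x',z'),x_k,\zeta)$. The fields for the variables $z'$ are given by the inductive hypothesis.

For the variables $\zeta$, note that $\lambda=\bp^3/\delta(A)$ is analytic and vanishes at $0$. Write $\eta_j=(\eta_j^u,\eta_j^y)$. The vectors $\partial A/\partial\zeta_j$ and $\lambda\,\eta_j^u(A,y)$ are tangent to $Y$ where $\bp\ne0$, and both have $u'$-component $\bp^3\mathbf e_j$. So they agree there, and hence everywhere. Thus the differential of $(A,y)$ sends
$$\xi_j=\partial/\partial\zeta_j+\lambda\,\eta_j^y(A,y)$$
to $\lambda\,\eta_j(A,y)$. By Lemma \ref{Invariance}, $\xi_j\in\LL(A^*Z)$.
\end{proof}

\subsection{Lipschitz fields modulo gradients}

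\begin{lem}\label{Gradient}
Let $Z\subset(\C^N,0)$ be a Nash germ, and let $\Xi$ be a real matrix with columns in $\LL(Z)$. Let $G$ be a Lipschitz field of real symmetric positive semidefinite operators with $G+\Xi\Xi^*\ge cI$. Then every Lipschitz field $u$ with $u(0)=0$ can be written on $B_{r_0}$ as
$$u=G\nabla H+w,$$
where $H$ is a real function, $\nabla H(0)=0$, $w\in\LL(Z)$, and
$$[\nabla H]_r+[w]_r\le C[u]_{Cr}\qquad(r\le r_0).$$
The constants $C,r_0$ depend only on $Z$, $\Xi$, $c$, the domain of $G$ and $u$, and the Lipschitz norm of $G$. If $G$ and $u$ depend continuously on a parameter, so do $H$ and $\nabla H$.
\end{lem}

\begin{proof}
Stratify $R=Z$ as in Subsection \ref{LipStrat}. Starting from $\{0\}$, add the sets $\Gamma$ of Lemma \ref{Pieces} one at a time, in order of increasing $j$. After finitely many steps we reach $Z$. A Lipschitz field vanishing on $Z$ lies in $\LL(Z)$, so it is enough to carry out one step.

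Suppose then that $u$ vanishes on a closed set $F$ with $R^{j-1}\subset F\subset R^j$. We find $H$ and $w$, with the stated bounds, such that $u-G\nabla H-w$ vanishes on $F\cup\Gamma$. Write $\Theta=\Theta_j$ and put
$$M=G(I-\Theta)^*(I-\Theta)G+\Theta\Theta^*+\Xi\Xi^*.$$
If $\langle M\lambda,\lambda\rangle=0$, then $G\lambda=\Theta G\lambda$ and $\Theta^*\lambda=\Xi^*\lambda=0$. It follows that $\langle G\lambda,\lambda\rangle=\langle G\lambda,\Theta^*\lambda\rangle=0$, so $\lambda=0$. The triples of matrices $(G,\Theta,\Xi)$ satisfying our bounds form a compact set. Hence $M$ is uniformly positive, and $M^{-1}$ is $j$-tame. Put
$$\lambda=M^{-1}u,\qquad v=(I-\Theta)^*(I-\Theta)G\lambda,\qquad w=\Theta\Theta^*\lambda+\Xi\Xi^*\lambda.$$
Then $u=Gv+w$, and $w\in\LL(Z)$ by \eqref{Theta}. Both $v$ and $w$ vanish on $F$. Since $\|u\|\le[u]_{2r}d_j$ on $B_r$, we have $[v]_r+[w]_r\le C[u]_{2r}$. Along $S^j$ the field $v$ is normal to $S^j$.

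We claim that
$$|\langle v(p),q-p\rangle|\le C[u]_{2r}\|p-q\|^2\qquad(p,q\in(F\cup\Gamma)\cap B_r).$$
If $p$ or $q$ lies in $F$, this holds because $\|v(p)\|\le[v]_r\|p-q\|$. If both lie in $\Gamma$, it follows from Lemma \ref{Pieces}, since $v(p)$ is normal and $\|v(p)\|\le C[u]_{2r}d_j(p)$.

So the jet $(0,v)$ satisfies Whitney's conditions of class $C^{1,1}$ on $F\cup\Gamma$. Whitney's linear extension operator \cite[Chapter VI, \S2]{St} gives $H$ with $\nabla H=v$ on $F\cup\Gamma$. As $0\in F$, the extension on $B_r$ only involves the jet on $B_{Cr}$. Thus $[\nabla H]_r\le C[u]_{Cr}$. The field $u-G\nabla H-w=G(v-\nabla H)$ vanishes on $F\cup\Gamma$, as required. All the operations used preserve continuity in a parameter.
\end{proof}

\subsection{Construction of the Hamiltonians}

\begin{prop}\label{SymplProp}
Let $Z\subset(\C^n\times\C^l,0)$ be a Nash germ with fields $\xi_j\in\LL(Z)$ such that $\xi_j(0)=\partial/\partial z_j$ for $1\le j\le l$. Let $X=\gamma^{-1}(Z)$, where $\gamma(x)=(x,z(x))$, and let $\gamma_m$ approximate $\gamma$. Then there are maps $\psi_m$ as in Theorem \ref{Sympl}, with $\gamma_m^{-1}(Z)$ in place of $V_m$.
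\end{prop}

\begin{proof}
For $-1<t<2$ put $g_t=\gamma+t(\gamma_m-\gamma)$ and $X_t=g_t^{-1}(Z)$. Let $\pi_t(x,z)$ be the inverse of the first component of $g_t$, evaluated at $x$. It is defined on a fixed ball, and $\pi_t\circ g_t=\mathrm{id}$. Let $\Xi$ have the columns $\xi_j$ and $i\xi_j$, and put
$$G_t=(Dg_t\,Dg_t^*)\circ\pi_t,\qquad u_t=i(\gamma_m-\gamma)\circ\pi_t.$$
At the origin, the images of $G_t$ and $\Xi$ are complementary. So Lemma \ref{Gradient} applies, uniformly in $t$ and $m$, and gives $u_t=G_t\nabla H_t+w_t$.

Put $K_t=H_t\circ g_t$. Then $\nabla K_t=Dg_t^*\,\nabla H_t(g_t)$, so
\begin{equation}\label{Flat}
\nabla K_t(0)=0,\qquad[\nabla K_t]_r\le C^mr^{2m}.
\end{equation}
Along a trajectory of the Hamiltonian field $i\nabla K_t$ we have
$$\frac{d}{dt}g_t(x(t))=\gamma_m-\gamma+iG_t\nabla H_t=-iw_t(g_t(x(t))).$$
By Lemma \ref{Invariance}, the flow carries $X_0$ to $X_t$. By \eqref{Flat} and Gronwall's lemma, the time one map is defined on a fixed ball and satisfies (a) and (b). It remains to smooth $K$ without losing these properties.

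\emph{The singular set.} A complex analytic germ that is bi-Lipschitz homeomorphic to a ball is smooth \cite{Sa}. So $\LL(Z)\subset\LL(\Sing Z)$, and the flow preserves the open set
$$\mathcal M=\{(t,x):x\ne0,\ g_t(x)\notin\Sing Z\}.$$
The flows of the $\xi_j$ and $i\xi_j$ identify $Z$ locally with $X\times\R^{2l}$ in a bi-Lipschitz way. By \cite{Sa} again, $\gamma^{-1}(\Sing Z)\subset\Sing X$.

The fields $\xi_j$ also show that $g_t$ is transverse to the regular part of $Z$. So in $\mathcal M$ the $X_t$ form a smooth family $\mathcal X$ of complex manifolds. The flow of a Hamiltonian preserves $\mathcal X$ exactly when the component of its gradient normal to $X_t$ equals $-i$ times the normal velocity of $X_t$. Call this condition $(*)$.

\emph{Smoothing.} Near $(t_0,x_0)\in\mathcal X$, choose smooth real coordinates $(t,y,s)$ in which $\mathcal X=\{s=0\}$, the directions $\partial/\partial s$ are normal to $X_t$, and $(y,s)$ is orthonormal at the point. Then $(*)$ reads $\partial_sK=\beta(t,y)$ on $s=0$, with $\beta$ smooth. Put $L=C^m\|x_0\|^{2m}$. By \eqref{Flat} and the continuity of $\nabla K$, there is a quadratic polynomial $q(y,s)$ such that the second derivatives of $K-q$ in $(y,s)$ are bounded by $CL$ near the point.

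Let $K^\e$ be a mollification of $K$, at scale $\e$ in $(y,s)$ and at a much smaller scale in $t$. Put $e=\partial_sK^\e|_{s=0}-\beta$. For small $\e$ we have $\|D_y^ke\|\le CL\e^{1-k}$ for $k=0,1,2$. With a cut-off function $\chi$ equal to $1$ near $0$, the function
$$K^\e-\chi(s/\e)\langle e,s\rangle$$
is smooth and satisfies $(*)$. Its Hessian in $x$ is bounded by $CL$, and it tends to $K$ together with its gradient as $\e\to0$. Off $\mathcal X$, plain mollification suffices.

Glue these functions by a locally finite partition of unity on $\mathcal M$ whose normal derivatives vanish along $\mathcal X$. The result $\tilde K$ is smooth and satisfies $(*)$. If the local approximations are close enough, its Hessian is bounded by $C^m\|x\|^{2m}$, and $\tilde K-K$ and its gradient are bounded by the squared distance to the complement of $\mathcal M$. Extend $\tilde K$ by $K$ outside $\mathcal M$. Then $\tilde K$ satisfies \eqref{Flat}, and its trajectories outside $\mathcal M$ are those of $K$. So its flow still preserves $\mathcal M$ and carries $X_0$ to $X_t$. In $\mathcal M$ it is a smooth Hamiltonian flow, which gives (c).
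\end{proof}

\section{Proof of Theorems \ref{Main} and \ref{Sympl}}\label{ProofSect}
Take $Z$ and $\gamma$ from Proposition \ref{Family}. If $\K=\C$, apply Proposition \ref{Ploski} with $a=\gamma$ and $h=0$. This gives $\gamma=A\circ\gamma'$, where $\gamma'$ and $Z'=A^{-1}(Z)$ satisfy the hypotheses of Proposition \ref{SymplProp}. If $\K=\R$, put $A=\mathrm{id}$, $\gamma'=\gamma$ and $Z'=Z$.

By Theorem \ref{BKthm}, some Nash automorphism $\theta$ maps $Z'$ onto the germ of an algebraic set $\{Q_1=\dots=Q_s=0\}$. Let $g_m$ be the Taylor polynomial of degree $2m$ of $\theta\circ\gamma'$, and put
$$V_m=\{Q_1\circ g_m=\dots=Q_s\circ g_m=0\}.$$
These equations have degree at most $2m\max_j\deg Q_j$, which proves (d).

The maps $\gamma'_m=\theta^{-1}\circ g_m$ approximate $\gamma'$, and the maps $\gamma_m=A\circ\gamma'_m$ approximate $\gamma$. On a fixed ball,
$$V_m=(\gamma'_m)^{-1}(Z')=\gamma_m^{-1}(Z).$$
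Theorem \ref{Main} follows from Proposition \ref{VolProp}, and Theorem \ref{Sympl} from Proposition \ref{SymplProp}.\qed

\section{Proof of Proposition \ref{Sharp}}\label{ExSect}
In (1) and (2), let $\phi(a)=a+O(\|a\|^m)$ map $X$ onto the germ of a set $V$ defined in degree at most $d$. A polynomial vanishing on this germ is $O(\|a\|^m)$ on $X$.

\smallskip
(1) The germ $V$ is a complex surface and a topological manifold, and it meets the $y$-axis only at $0$. Its projection to the $(t,x)$-plane, composed with $\phi|_X$, is tangent to the identity. So the projection has local degree one. Hence the reduced polynomial $P$ defining $V$ near $0$ satisfies $P_y(0)\ne0$. Also $\deg P\le d$.

Write $P=p_0(t)+p_1(t)x+p_2(t)y+\cdots$. The coefficient of $x$ in $P(t,x,xe^t)$ is $p_1+p_2e^t$, so this function is $O(t^{m-1})$. It is nonzero because $p_2(0)\ne0$, and it is annihilated by $\partial_t^d(\partial_t-1)^d$. Its order of vanishing is therefore less than $2d$, which gives $m\le2d$.

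\smallskip
(2) Let $X=\{y=\sum_jx^{n_j}\}$, with $n_j$ increasing. Put $f_k=\sum_{j\le k}x^{n_j}$ and $m=n_{k+1}+1$. The distance from $(x,f_k(x))$ to $X$ is comparable to $|x|^{m-1}$, so this point is not in $V$ for small $x\ne0$. Hence $P(x,f_k(x))\not\equiv0$ for one of the equations $P$ of $V$. This polynomial has degree at most $dn_k$ and order at least $m-1$. So $d_X(m)\ge(m-1)/n_k$. It suffices to choose $n_{k+1}$ so large that $(m-1)/n_k>k\e_mm$.

\smallskip
(3) Put $c_0=0$, $c_1=1$, $c_2=2+t$, $c_3=3+e^t$, and $X_k=\{y=c_k(t)x^2,\ x>0\}$. Suppose that $\phi$ is bi-Lipschitz and volume preserving, and that $V=\phi(X)$ is semialgebraic.

The image $\Gamma$ of the $t$-axis is the set where $V$ is not a topological manifold. So $\Gamma$ and the sheets $\phi(X_k)$ are semialgebraic. At distance $u$ from $\Gamma$, the distances between these sheets are comparable to $u^2$. By Puiseux's theorem with parameters, near a general point of $\Gamma$ there are Nash coordinates $(s,u,v)$ in which $\Gamma$ is the $s$-axis and
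$$\phi(X_k)=\{v=v_k(s,u),\ u>0\},\qquad v_0=o(u),\qquad v_k-v_0=a_k(s)u^2+o(u^2).$$
Here $a_1,a_2,a_3$ are nonvanishing Nash functions, and the errors are uniform in $s$.

Let $p=(t,0,0)$ and $\phi(p)=(s,0,0)$. Let $I_k(r)$ be the integral of the Lipschitz function $\chi_r=\max(0,r-\|\cdot-p\|)$ over the thin region between $X_0$ and $X_k$. On its support, $\chi_r$ varies by $O(r^2)$ across this region. Hence $I_1(r)$ is comparable to $r^5$, and $I_k(r)/I_1(r)\to c_k(t)$ as $r\to0$.

Since $\phi$ preserves volume, $I_k(r)$ is also the integral of the Lipschitz function $\chi_r\circ\phi^{-1}$ over the thin region between $\phi(X_0)$ and $\phi(X_k)$. The same computation gives $I_k(r)/I_1(r)\to|a_k(s)/a_1(s)|$. So an arc of the curve $(2+t,3+e^t)$ lies on an algebraic curve, which is impossible.\qed

\end{document}
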